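\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage{yhmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\h}[1]{\widehat{#1}}
\newcommand{\w}[1]{\wideparen{#1}}
\newcommand{\ol}[1]{\overline{#1}}

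\begin{document}
\title[A converse to $p$-adic localisation]{A converse to $p$-adic Beilinson--Bernstein localisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth proper rigid analytic variety, not assumed to be algebraic. We prove that if the coherent modules over a single Banach completion of the differential operators on $X$ have no higher cohomology, then $X$ is a projective Fano variety with nef tangent bundle. Together with the recently announced proof of the Campana--Peternell conjecture, this shows that the localisation theorems of Noot-Huyghe and Ardakov--Wadsley characterise flag varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Our main result can be summarised as ``among proper rigid spaces, only flag varieties localise''. We first make this precise.

Let $K$ be a complete discretely valued field of mixed characteristic $(0,p)$. We write $R$ for its valuation ring, $\pi$ for a uniformiser and $k$ for the residue field. Let $X$ be a smooth rigid analytic $K$-variety and $\X$ an admissible formal model of $X$. By a \emph{Lie lattice} we mean a vector bundle $\L$ on $\X$ with generic fibre $\T_X$ which is closed under the bracket and whose sections preserve $\O_\X$. Lie lattices always exist after an admissible blow-up. On $\X$, the sheaf $\w{\D}_X$ of Ardakov--Wadsley \cite{DcapOne} is the inverse limit of the sheaves of Noetherian Banach algebras
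\begin{equation*}
\D_n=\h{U(\pi^n\L)}\otimes_RK,
\end{equation*}
and coadmissible $\w{\D}_X$-modules are studied through the coherent $\D_n$-modules to which they give rise.

On an affinoid, coherent $\D_n$-modules are just the finitely generated modules over a Banach algebra. Bode \cite{Bode} showed that locally these algebras can be chosen to be Auslander regular, which makes them an effective tool. The link with representation theory comes from the fact that some \emph{proper} spaces behave like affinoids in this respect. The theorem of Beilinson--Bernstein \cite{BB} says that $\D$-modules on a flag variety have no higher cohomology and are generated by their global sections. It was extended to Berthelot's completions by Noot-Huyghe \cite{NH}, to the sheaves $\D_n$ by Ardakov--Wadsley \cite{AW}, and to blown-up formal models by Huyghe--Patel--Schmidt--Strauch \cite{HPSS}. Such results underlie the geometric description of admissible locally analytic representations in \cite{HPSS} and \cite{Ardakov}.

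We ask whether there are any other proper spaces to which this theory applies.

\begin{defn}
\label{completion}
A \textbf{completion of finite level} on $\X$, with lattice $\L$, is a sheaf of $R$-algebras $\D$ of one of the following types.
\begin{enumerate}[(a)]
\item $\D=\h{U(\pi^n\L)}$ for a Lie lattice $\L$ and some $n\geq 1$.
\item $\X$ is smooth, $\L=\T_\X$, and $\D=\h{\D}^{(m)}_\X$ is the sheaf of \cite{Berthelot} for some $m\geq 0$.
\end{enumerate}
We call $\D$ \textbf{acyclic} if $\mathrm{H}^i(\X,\M)=0$ for every $i>0$ and every coherent $\D_K$-module $\M$.
\end{defn}

\begin{thm}
\label{MainThm}
Let $X$ be a smooth, proper, geometrically connected rigid analytic $K$-variety. Suppose that some formal model of $X$ carries an acyclic completion of finite level. Then $X$ is the analytification of a projective Fano variety with nef tangent bundle.
\end{thm}

One level on one model is enough. For type (a), the special fibre may be reducible, non-reduced and non-projective.

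The Campana--Peternell conjecture \cite{CP} asserts that a complex Fano manifold with nef tangent bundle is a flag variety $G/P$. It is a theorem in dimension at most five (see \cite{Kanemitsu} and the references there), and a proof in all dimensions is given in the recent preprint \cite[Corollary 37.2]{CPproof}. We use it only in the following statement.

\begin{cor}
\label{classification}
Let $X$ be smooth, proper and geometrically connected, and grant the Campana--Peternell conjecture in dimension $\dim X$. The following are equivalent.
\begin{enumerate}[(i)]
\item After a finite extension of $K$, some formal model of $X$ carries an acyclic completion of finite level.
\item After a finite extension of $K$, we have $X\cong (G/P)^{\mathrm{an}}$ for a split semisimple group $G$ and a parabolic subgroup $P$.
\end{enumerate}
\end{cor}

For algebraic $\D$-modules on complex projective manifolds, the converse to the Beilinson--Bernstein theorem is a long-standing problem, studied for instance by Thomsen \cite{Thomsen} and Langer \cite{Langer}. It was very recently reduced to the Campana--Peternell conjecture in \cite{DaffFano} and \cite{DaffCP}, which are the closest earlier results that we know of. They cannot be applied in our situation. The space $X$ is not known to carry any curves or meromorphic functions, and even for projective $X$ our hypothesis only supplies global operators of infinite order. Nor can one simply reduce the hypothesis modulo $\pi$, as it holds only after inverting $p$.

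Theorem \ref{MainThm} is obtained by combining two results. For a point $x\in X$, let $\I_x\subseteq \O_\X$ be the ideal of functions vanishing at $x$, and let
\begin{equation*}
\Delta_x=\Gamma(\X,\D/\D\I_x)
\end{equation*}
be the associated module of delta functions.

\begin{thm}
\label{nef}
Let $\D$ be a completion of finite level on $\X$ with lattice $\L$. If $\Gamma(\X,\D_K)\to \Delta_{x,K}$ is surjective for every $x\in X$, then $\L/\pi\L$ is nef.
\end{thm}

\begin{thm}
\label{Fano}
Let $\X$ be a formal model of a smooth, proper, geometrically connected rigid analytic variety $X$. Suppose that $\T_X$ extends to a vector bundle $\L$ on $\X$ with nef reduction, and that $\chi(X,\O_X)\neq 0$. Then $X$ is the analytification of a projective Fano variety with nef tangent bundle.
\end{thm}

Theorem \ref{Fano} is a non-archimedean counterpart of a result of Demailly--Peternell--Schneider \cite[Proposition 3.10]{DPS} on compact K\"ahler manifolds. The condition on $\chi(X,\O_X)$ is needed even for algebraicity, as one sees from non-algebraisable formal abelian schemes.

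For a coadmissible $\w{\D}_X$-module $\M$, write $\M_n$ for the associated coherent $\D_n$-module on $\X$. We obtain the same conclusion from a localisation theorem for $\w{\D}_X$, provided that it respects one step of the Fr\'echet--Stein presentation.

\begin{cor}
\label{coadmissible}
Let $X$ be smooth, proper and geometrically connected. Suppose that coadmissible $\w{\D}_X$-modules have no higher cohomology, and that for some $(\X,\L)$ and some $n\geq1$, the map
\begin{equation*}
\Gamma(\X,\D_n)\otimes_{\w{\D}_X(X)}\M(X)\to \Gamma(\X,\M_n)
\end{equation*}
is surjective for all coadmissible $\M$. Then $X$ is the analytification of a projective Fano variety with nef tangent bundle.
\end{cor}

We do not know whether the second hypothesis in Corollary \ref{coadmissible} can be dropped. Twisted differential operators and Berthelot's $\D^\dagger$ are not treated here.

Let us describe the idea behind Theorem \ref{nef}. By the open mapping theorem, the image of $\Gamma(\X,\D)$ contains $\pi^a\Delta_x$ for some $a$. We have no control over $a$, but none is needed. For every $N$, the sheaf $\D/\pi^N\D$ is finite over its centre, so it is a coherent sheaf on a commutative scheme which is homeomorphic to the reduction of the cotangent lattice. A curve on which $\L/\pi\L$ has a negative quotient determines a surface in this scheme. Along that surface, global sections have only a finite-dimensional space of jets of any given order, whereas $\pi^a\Delta_x/\pi^{a+1}\Delta_x$ is supported on a whole cotangent fibre. The Artin--Rees lemma turns this into a contradiction.

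For Theorem \ref{Fano}, a Riemann--Roch argument shows that some Chern number of $\L/\pi\L$ is non-zero, so that $\det\L$ is big on a component of the special fibre. Enough sections then lift to make $X$ a Moishezon space.

\subsection*{Structure of the paper}
Section 2 describes $\D/\pi^N\D$ as a coherent sheaf. Section 3 contains the proof of Theorem \ref{nef}, and section 4 that of Theorem \ref{Fano}. In section 5 we deduce Theorem \ref{MainThm} and the two corollaries. The appendix establishes the form of Riemann--Roch which we need on non-algebraic spaces.

\subsection*{Notational conventions}
Formal models are flat, separated and topologically of finite type over $R$. A formal model is proper if and only if its generic fibre is proper \cite{Lut}. The variety $X$ has pure dimension $d\geq1$, and its points are the classical ones. We write $X_0$ for the special fibre of $\X$. For a sheaf of $R$-modules $\G$, we put $\ol{\G}=\G/\pi\G$ and $\G_K=\G\otimes_RK$. The absolute Frobenius is denoted by $\mathrm{Fr}$.

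A vector bundle $\E$ on a separated scheme or algebraic space of finite type over a field is \emph{nef} if, for every morphism $\nu$ from a connected regular projective curve, every invertible quotient of $\nu^*\E$ has non-negative degree.

\section{Completed differential operators modulo $\pi^N$}
Let $\D$ be a completion of finite level on $\X$ with lattice $\L$. We use the following standard facts, for which see \cite{Rinehart} and \cite[sections 2 and 3]{Berthelot}. The sheaves $\D$ and $\D_K$ are coherent. The sections of $\D$ over an affine open are Noetherian, $\pi$-torsionfree and $\pi$-adically complete. Each $\D/\pi^N\D$ is locally free as a right $\O_\X/\pi^N$-module.

\begin{lem}
\label{centre}
There exist a finite universal homeomorphism of $k$-schemes $\phi:X_0\to X'$ and a vector bundle $\E$ on $X'$ such that
\begin{enumerate}[(i)]
\item $\phi^*\E\cong \mathrm{Fr}^{e*}\ol{\L}$ for some $e\geq 0$;
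\item the centre of $\ol{\D}$ is $\Sym_{\O_{X'}}\E$, where $\O_{X'}$ is embedded via $\O_{X_0}$, and $\ol{\D}$ is locally free of finite rank over its centre.
\end{enumerate}
\end{lem}
\begin{proof}
In type (a), both the bracket and the anchor of $\pi^n\L$ vanish modulo $\pi$. Hence $\ol{\D}\cong\Sym\ol{\L}$, and we take $\phi=\mathrm{id}$. In type (b), let $\phi$ be the $(m+1)$-fold relative Frobenius and $\E=\T_{X'}$. Then $\ol{\D}$ is an Azumaya algebra over $\Sym\E$ by \cite[section 3]{GLQ}.
\end{proof}

We identify the topological spaces of $\X$, $X_0$ and $X'$, and regard $\ol{\D}$ as a vector bundle on
\begin{equation*}
V=\Spec_{X'}\Sym\E.
\end{equation*}
The centre remains large modulo every power of $\pi$. For crystalline differential operators over truncated Witt vectors it was computed in \cite{SV}, but we only need the following rough description.

\begin{prop}
\label{thickening}
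Let $N\geq1$ and $\F=\D/\pi^N\D$. For $U\subseteq X'$ affine open, let $Z(U)$ be the centre of $\F(U)$. The schemes $\Spec Z(U)$ glue to a scheme $Y$ of finite type over $R/\pi^N$, and reduction modulo $\pi$ induces a finite homeomorphism $h:V\to Y$.

The modules $\F(U)$ glue to a coherent sheaf on $Y$, again denoted by $\F$, with
\begin{equation*}
\Gamma(Y,\F)=\Gamma(\X,\F),\qquad \pi^i\F/\pi^{i+1}\F\cong h_*\ol{\D}\quad (0\leq i<N).
\end{equation*}
\end{prop}
\begin{proof}
Write $F=\F(U)$, $Z=Z(U)$ and $S=(\Sym\E)(U)$. Suppose that $z\in F$ is central modulo $\pi^r$, where $r\geq 1$. For $u\in F$, we then have
\begin{equation*}
[z^p,u]=\sum_{i=0}^{p-1}z^i[z,u]z^{p-1-i}\equiv pz^{p-1}[z,u]\pmod{\pi^{2r}},
\end{equation*}
so $z^p$ is central modulo $\pi^{r+1}$. Setting $q=p^{N-1}$, it follows that $z^q\in Z$ whenever the reduction of $z$ lies in $S$.

Choose $z_1,\dots,z_l\in F$ lifting generators of the $k$-algebra $S$, and let $Z'\subseteq Z$ be the $R$-subalgebra generated by the $z_i^q$. Then $F/\pi F$ is finite over $Z'$, and hence so is $F$. Thus $Z$ is of finite type over $R/\pi^N$, and $F$ is finite over $Z$. The map $Z\to S$ is finite, has nilpotent kernel, and its image contains all $q$-th powers. It therefore induces a homeomorphism on spectra.

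If $f\in\O_{X'}(U)$, and $\tilde f\in(\O_\X/\pi^N)(U)$ lifts its image in $\O_{X_0}(U)$, then $\F(U_f)$ is the localisation of $F$ at the central element $\tilde f^q$. As $F$ is finite over $Z$, its centre is the corresponding localisation of $Z$. This gives the glueing, and the remaining assertions follow since $\D$ is $\pi$-torsionfree.
\end{proof}

We now turn to delta functions. Let $x\in X$ specialise to the closed point $\bar x\in X_0$. Then $R_x=\O_\X/\I_x$ is a finite flat $R$-algebra, placed at $\bar x$. If $U$ is an affine neighbourhood of $\bar x$, then $\Delta_x=\D(U)\otimes_{\O_\X(U)}R_x$. This is a cyclic $\D(U)$-module, so it is $\pi$-adically complete. Each $\Delta_x/\pi^N\Delta_x$ is flat over $R/\pi^N$, so $\Delta_x$ is also $\pi$-torsionfree.

\begin{lem}
\label{delta}
\leavevmode
\begin{enumerate}[(i)]
\item The support of $\ol{\Delta}_x$ in $V$ contains the fibre of $V$ over $\bar x$.
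\item If $\Gamma(\X,\D_K)\to\Delta_{x,K}$ is surjective, then the image of $\Gamma(\X,\D)$ contains $\pi^a\Delta_x$ for some $a\geq0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\theta\in V$ lie over $\bar x$, and let $A$ be the fibre of $\ol{\D}$ at $\theta$, a non-zero algebra. Let $\mathfrak m\subseteq\O_{X_0}(U)$ be the maximal ideal of $\bar x$. As $\phi$ is a homeomorphism, some power of $\mathfrak m$ maps to zero in $A$. Hence $A\mathfrak m\neq A$. Since the fibre of $\ol{\Delta}_x$ at $\theta$ surjects onto $A/A\mathfrak m$, this proves (i).

Using a finite affine covering, we see that $\Gamma(\X,\D_K)$ is a Banach space with unit ball $\Gamma(\X,\D)$. So (ii) is the open mapping theorem.
\end{proof}

\section{Nefness of the Lie lattice}
\subsection{Sections along a negative surface}
The next lemma is a variant of Hartshorne's finiteness argument for subvarieties with ample normal bundle \cite{Hartshorne}.

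\begin{lem}
\label{finiteness}
Let $C$ be a connected regular projective curve over $k$, let $Q$ be a line bundle of negative degree on $C$, and let $T=\Spec_C\Sym Q$. Let $Y$ be a scheme of finite type over $R/\pi^N$, and let $g:T\to Y$ be a finite morphism. Denote by $S$ its reduced image, by $\I$ the ideal of $S$, and by $\eta$ the generic point of $S$.

For every coherent sheaf $\F$ on $Y$ and every $j\geq0$, the image of
\begin{equation*}
\Gamma(Y,\F)\to\F_\eta/\I_\eta^j\F_\eta
\end{equation*}
is an $R$-module of finite length.
\end{lem}
\begin{proof}
First let $\mathcal H$ be a vector bundle on $T$. The filtration of $\Gamma(T,\mathcal H)$ by order of vanishing along the zero section is separated. Its $i$-th graded piece embeds into $\Gamma(C,\mathcal H|_C\otimes Q^{\otimes i})$, which is finite-dimensional and is zero for large $i$. Thus $\Gamma(T,\mathcal H)$ is finite-dimensional.

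A torsionfree coherent sheaf $\G$ on $S$ embeds into $g_*((g^*\G)^{\vee\vee})$, and reflexive sheaves on the regular surface $T$ are locally free. So $\Gamma(S,\G)$ is finite-dimensional as well.

Finally, let $\F^{(i)}\subseteq\F$ be the coherent subsheaf of sections which map to zero in $\F_\eta/\I_\eta^i\F_\eta$. Each $\F^{(i)}/\F^{(i+1)}$ is a torsionfree coherent $\O_S$-module. Hence $\Gamma(Y,\F/\F^{(j)})$ has finite length.
\end{proof}

\subsection{Symbolic and ordinary powers}
Delta functions do not see the generic point $\eta$, so we have to move this finiteness to a smaller point.

Let $B$ be a commutative Noetherian ring and $\p$ a prime ideal. For a finite $B$-module $M$, write $M^{(j)}$ for the kernel of $M\to M_\p/\p^jM_\p$. We say that $M$ is \textbf{$\p$-good} if for each $j$ there exists $j'$ with $M^{(j')}\subseteq\p^jM$.

\begin{lem}
\label{good}
Let $0\to M'\to M\to M''\to0$ be an exact sequence of finite $B$-modules. If $M'$ and $M''$ are $\p$-good, then so is $M$.
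\end{lem}
\begin{proof}
Given $j$, choose $j_1$ with $M'^{(j_1)}\subseteq\p^jM'$. By the Artin--Rees lemma over $B_\p$, there is $j_2\geq j$ with $M'\cap M^{(j_2)}\subseteq M'^{(j_1)}$. Choose $j_3\geq j_2$ with $M''^{(j_3)}\subseteq\p^{j_2}M''$. Then
\begin{equation*}
M^{(j_3)}\subseteq(M'+\p^{j_2}M)\cap M^{(j_2)}=(M'\cap M^{(j_2)})+\p^{j_2}M\subseteq\p^jM.\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Theorem \ref{nef}}
Suppose that $\ol{\L}$ is not nef. By Lemma \ref{centre}.(i), there exist a connected regular projective curve $C$, a morphism $\nu:C\to X'$, and a surjection $\nu^*\E\to Q$ onto a line bundle of negative degree. The morphism $\nu$ is not constant, so it is finite. Hence the induced morphism
\begin{equation*}
T=\Spec_C\Sym Q\to V
\end{equation*}
is finite. Let $\Sigma\subseteq V$ be its reduced image, with ideal $\J$.

\emph{Step 1: the choice of $x$ and $N$.} By generic flatness, there is a dense open $\Sigma^\circ\subseteq\Sigma$ over which the finitely generated $\O_\Sigma$-algebra $\bigoplus_j\J^j/\J^{j+1}$ is flat. Choose a closed point $c\in C$ such that the image of the fibre $T_c$ meets $\Sigma^\circ$. Let $\theta\in\Sigma^\circ$ be the image of the generic point of $T_c$. This is a non-closed point of the fibre of $V$ over $\bar x=\nu(c)$.

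As $\X$ is flat, there is a point $x\in X$ specialising to $\bar x$. Take $a$ as in Lemma \ref{delta}.(ii), and put $N=a+1$. Let $\F$ and $h:V\to Y$ be as in Proposition \ref{thickening}, and identify the points of $V$ and $Y$. Set $B=\O_{Y,\theta}$, and let $\p\subseteq B$ be the prime ideal corresponding to the generic point of $\Sigma$.

\emph{Step 2: global sections have small image at $\theta$.} We claim that $\F_\theta$ is $\p$-good. Let $B'=\O_{V,\theta}$ and $\q=\J_\theta$. Since $\theta\in\Sigma^\circ$, each $\q^j/\q^{j+1}$ is torsionfree over $B'/\q$, so the symbolic and ordinary powers of $\q$ agree. Since $h$ is a finite homeomorphism, $B'$ is finite over $B$, the radical of $\p B'$ is $\q$, and $B'_\p=B'_\q$. Thus $B'$ is $\p$-good. By Proposition \ref{thickening} and Lemma \ref{centre}.(ii), $\F_\theta$ is a successive extension of finite free $B'$-modules, so the claim follows from Lemma \ref{good}.

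Applying Lemma \ref{finiteness} to $T\to Y$, we conclude:
\begin{equation}
\label{small}
\text{for every $j$, the image of $\Gamma(\X,\F)$ in $\F_\theta/\p^j\F_\theta$ has finite length over $R$.}
\end{equation}

\emph{Step 3: comparison with delta functions.} Let $U$ be an affine neighbourhood of $\bar x$, and let $Z=Z(U)$. Consider the finite $Z$-modules
\begin{equation*}
M=\Delta_x/\pi^N\Delta_x,\qquad M'=\pi^aM\cong\ol{\Delta}_x.
\end{equation*}
The quotient map $\F(U)\to M$ is $Z$-linear, and $M'$ lies in the image of $\Gamma(\X,\F)$ by the choice of $a$. By \eqref{small}, the image of $M'$ in $M_\theta/\p^jM_\theta$ has finite length over $R$ for every $j$.

By the Artin--Rees lemma, $M'_\theta\cap\p^jM_\theta\subseteq\p M'_\theta$ for large $j$. Therefore the image $P$ of $M'$ in $M'_\theta/\p M'_\theta$ has finite length over $R$. But $P$ is a $Z$-module, so it is supported at closed points of $\Spec Z$. As $\theta$ is not closed,
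\begin{equation*}
M'_\theta/\p M'_\theta=P_\theta=0.
\end{equation*}
Nakayama's lemma gives $M'_\theta=0$, contradicting Lemma \ref{delta}.(i). \qed

\section{Rigid analytic varieties with a nef tangent lattice}
Throughout this section, $\X$, $X$ and $\L$ are as in Theorem \ref{Fano}, and $\N=\det\L$. The special fibre $X_0$ is proper of pure dimension $d$.

If $\G$ is a $\pi$-torsionfree coherent sheaf on a proper formal model, then its cohomology is computed by a perfect complex of $R$-modules. In particular,
\begin{equation}
\label{chi}
\chi(\G_K)=\chi(\ol{\G}).
\end{equation}

\subsection{Chern numbers}
\begin{prop}
\label{chern}
There is a monomial $c_I$ of weighted degree $d$ in the Chern classes such that $\int c_I(\ol{\L})\cap[X_0]\neq0$.
\end{prop}
\begin{proof}
Identify $\Lambda=\mathbb Q[x_1,\dots,x_d]^{S_d}$ with the rational character ring of polynomial representations of $\mathrm{GL}_d$. Evaluating representations on $\Omega^1_X$ and taking Euler characteristics defines a linear form $\lambda:\Lambda\to\mathbb Q$, with $\lambda(1)=\chi(X,\O_X)\neq0$.

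The ring $\Lambda$ is spanned by characters of tensor products of exterior powers, and the corresponding bundles extend to $\X$. By \eqref{chi} and the Riemann--Roch theorem for proper schemes \cite[Theorem 18.3, Corollary 18.3.1]{Fulton},
\begin{equation*}
\lambda(f)=\int f(e^{-\xi_1},\dots,e^{-\xi_d})\cap\mathrm{Td}(X_0).
\end{equation*}
Here the $\xi_i$ are the Chern roots of $\ol{\L}$, and the $d$-dimensional part of $\mathrm{Td}(X_0)$ is $[X_0]$.

Put $y_i=x_i-1$, and grade $\Lambda$ by the degree in the $y_i$. The formula shows that $\lambda$ vanishes in degrees greater than $d$, so it extends to symmetric power series in the $y_i$. It also shows that the values of $\lambda$ in degree $d$ are linear combinations of the numbers in the statement. Let $r\leq d$ be the largest degree in which $\lambda$ is non-zero. We have to prove that $r=d$.

The generating series of the characters of the symmetric powers is $\prod_i(1-tx_i)^{-1}$, and for $|t|<1$ it converges coefficientwise as a series in the $y_i$. If $F$ has character $f$, then $\Sym^2F-\wedge^2F$ has character $f(x_1^2,\dots,x_d^2)$. Thus Proposition \ref{Adams} gives, by linearity,
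\begin{equation*}
\lambda(f)=\lambda\left(\frac{f(x_1^2,\dots,x_d^2)}{(1+x_1)\cdots(1+x_d)}\right)\qquad\text{for all }f\in\Lambda.
\end{equation*}
Choose $f$ homogeneous of degree $r$ with $\lambda(f)\neq0$. Since $x_i^2-1=2y_i+y_i^2$ and $1+x_i=2+y_i$, the right hand side is $2^{r-d}\lambda(f)$. Hence $r=d$.
\end{proof}

\begin{cor}
\label{big}
We have $\int c_1(\ol{\N})^d\cap[X_0]>0$.
\end{cor}
\begin{proof}
We may extend scalars to $\bar k$. By the theorem of Fulton--Lazarsfeld \cite[Theorem I]{FL}, if $\G$ is an ample vector bundle of rank $d$ on a projective variety of dimension $d$, then the Schur number $s_\mu(\G)$ is positive for every partition $\mu$ of $d$. If $\G$ is only nef and $H$ is an ample line bundle, then $\mathrm{Fr}^{e*}\G\otimes H$ is ample. Dividing its Schur numbers by $p^{ed}$ and letting $e\to\infty$ gives $s_\mu(\G)\geq0$.

By Chow's lemma, applied to each component of $X_0$, we obtain $\int s_\mu(\ol{\L})\cap[X_0]\geq0$ for all $\mu$. The $s_\mu$ span the polynomials of weighted degree $d$ in the Chern classes, so one of these numbers is positive by Proposition \ref{chern}. It remains to note that every $s_\mu$ occurs in $c_1^d$ with positive coefficient.
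\end{proof}

\subsection{Meromorphic functions}
\begin{prop}
\label{Moishezon}
There are $d$ algebraically independent meromorphic functions on $X$.
\end{prop}
\begin{proof}
The line bundle $\ol{\N}$ is nef. By \cite[Theorem VI.2.15]{Kollar}, we therefore have
\begin{equation}
\label{asymptotic}
\dim\mathrm H^i(\G\otimes\ol{\N}^{\otimes m})=O(m^{d-1})
\end{equation}
for every $i>0$ and every coherent sheaf $\G$ on $X_0\otimes\bar k$.

By Corollary \ref{big}, there is a reduced irreducible component $Z$ of $X_0\otimes\bar k$ on which $\ol{\N}$ has positive self-intersection. By \eqref{asymptotic}, the dimension of $\mathrm H^0(Z,\ol{\N}^{\otimes m})$ grows like a positive multiple of $m^d$. Let $W_m\subseteq\mathrm H^0(Z,\ol{\N}^{\otimes m})$ be the $\bar k$-span of the image of $\mathrm H^0(\X,\N^{\otimes m})$.

The cokernel of $\mathrm H^0(\X,\N^{\otimes m})\to\mathrm H^0(X_0,\ol{\N}^{\otimes m})$ is the kernel of $\pi$ on the finite $R$-module $\mathrm H^1(\X,\N^{\otimes m})$. Its dimension is thus at most that of $\mathrm H^1(X_0,\ol{\N}^{\otimes m})$. The cokernel of the restriction from $X_0\otimes\bar k$ to $Z$ embeds into $\mathrm H^1(\I_Z\otimes\ol{\N}^{\otimes m})$. By \eqref{asymptotic}, $W_m$ has codimension $O(m^{d-1})$. So there is $\epsilon>0$ with $\dim W_m\geq\epsilon m^d$ for large $m$.

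It follows that the graded algebra $W=\bigoplus W_m$ has transcendence degree $d+1$. Indeed, consider the valuation attached to a flag at a smooth point of a projective birational model of $Z$, as in \cite[section 1]{LM}. On $W_m\setminus\{0\}$ it takes $\dim W_m$ distinct values in $\mathbb Z^d$, all of size $O(m)$. The pairs (degree, value) therefore span a subgroup of rank $d+1$ in $\mathbb Z^{d+1}$. Homogeneous elements whose pairs are linearly independent are algebraically independent.

We can thus choose sections $s_0,\dots,s_d$ of positive powers of $\N$ on $\X$ whose images in $W$ are algebraically independent. After replacing them by powers, we may assume that they have the same degree. A non-trivial polynomial relation between the $s_i$ over $K$ could be rescaled to have non-zero reduction, which is impossible. Hence $s_1/s_0,\dots,s_d/s_0$ are algebraically independent.
\end{proof}

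\subsection{Proof of Theorem \ref{Fano}}
We use the following results.
\begin{enumerate}[(i)]
\item An irreducible, reduced, proper rigid analytic variety of dimension $d$ with $d$ algebraically independent meromorphic functions is the analytification of a proper algebraic space (Conrad \cite{Conrad}).
\item On a Moishezon manifold, nefness as tested on curves agrees with the metric notion used in \cite{DPS} (P\u{a}un \cite{Paun}).
\item A Moishezon manifold with nef tangent bundle is projective \cite[Theorem 4.1]{DPS}. If moreover $c_1^d>0$, then it is Fano \cite[Proposition 3.10]{DPS}.
\end{enumerate}

By Proposition \ref{Moishezon} and (i), $X\cong\mathbf X^{\mathrm{an}}$ for a smooth proper algebraic space $\mathbf X$ over $K$. By \eqref{chi} and Corollary \ref{big}, the polynomial $\chi(X,\omega_X^{-m})$ has positive coefficient in degree $d$, so $c_1(\mathbf X)^d>0$.

We claim that $\T_{\mathbf X}$ is nef. A morphism $C\to\mathbf X$ from a connected regular projective curve, together with an invertible quotient $Q$ of the pullback of $\T_{\mathbf X}$, gives a morphism from $C^{\mathrm{an}}$ to the generic fibre of $\mathbb P(\L)$. By Raynaud's theorem \cite{BL}, it extends to a morphism $\mathfrak C\to\mathbb P(\L)$ from a formal model of $C^{\mathrm{an}}$. The pullback of $\O(1)$ extends $Q$, and it has non-negative degree on each component of the special fibre of $\mathfrak C$. Thus $\deg Q\geq0$ by \eqref{chi}.

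Now descend $\mathbf X$ to a finitely generated subfield $K_0\subseteq K$, and embed $K_0$ into $\mathbb C$. The resulting Moishezon manifold has nef tangent bundle, because a curve with a negative quotient would specialise to one defined over $\ol{K_0}$. It is Fano by (ii) and (iii). Ampleness of the anticanonical bundle is unaffected by field extensions, so $\mathbf X$ is a projective Fano variety. \qed

\section{Applications to localisation}
\begin{proof}[Proof of Theorem \ref{MainThm}]
Let $\D$ be an acyclic completion on $\X$ with lattice $\L$. For each $x\in X$, the left ideal $\D_K\I_x$ is coherent. It therefore has no $\mathrm H^1$, and $\Gamma(\X,\D_K)\to\Delta_{x,K}$ is surjective. By Theorem \ref{nef}, $\ol{\L}$ is nef.

The sheaf $\O_{\X,K}$ is also a coherent $\D_K$-module, so $\chi(X,\O_X)=1$. Now apply Theorem \ref{Fano}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coadmissible}]
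Let $x\in X$ and $\M=\w{\D}_X/\w{\D}_X\I_x$. Both $\M$ and $\w{\D}_X\I_x$ are coadmissible, so $\M(X)$ is generated by the class of $1$. As $\M_n=\D_n/\D_n\I_x$, the second hypothesis says that $\Gamma(\X,\D_n)\to\Delta_{x,K}$ is surjective. Since $\O_X$ is coadmissible, we also have $\chi(X,\O_X)=1$. We conclude by Theorems \ref{nef} and \ref{Fano}.
\end{proof}

For Corollary \ref{classification}, we also need the known direction. We recall the argument of \cite{NH} and \cite{AW}, to make clear that it applies to every parabolic and every $p$.

\begin{prop}
\label{flag}
Let $G$ be a split semisimple group over $R$, let $P$ be a parabolic subgroup, and let $\X$ be the completion of $G/P$. Then $\D=\h{U(\pi^n\T_\X)}$ is acyclic for every $n\geq1$.
\end{prop}
\begin{proof}
Let $\O(1)$ be ample on $G/P$, and put $\mathcal P_a=U(\pi^n\T_{G/P})\otimes_\O\O(-a)$. The associated graded of $\mathcal P_a$ is coherent on $T^*(G/P)$, which is projective over $\mathfrak g^*$. Hence $\mathrm H^i(G/P,\mathcal P_a)$ is finitely generated over $U(\pi^n\mathfrak g)$. For $i>0$ it is $\pi$-torsion by \cite{BB}, so it is killed by a power of $\pi$. The same then holds after completion. Thus $\D_K\otimes_\O\O(-a)$ has no higher cohomology.

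Any coherent $\D_K$-module is of the form $\M_K$ for a $\pi$-torsionfree coherent $\D$-module $\M$ \cite[3.4.5]{Berthelot}. The reduction $\ol{\M}$ is a coherent sheaf on $T^*X_0$. By Serre's theorems for $T^*X_0\to\mathfrak g_k^*$, the sheaf $\O(a)\otimes\ol{\M}$ is globally generated over $\ol{\D}$ and has no $\mathrm H^1$ for large $a$. Its sections therefore lift, and $\M$ is a quotient of a finite sum of copies of $\D\otimes_\O\O(-a)$. The kernel is again coherent, so the vanishing follows by descending induction on the cohomological degree.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classification}]
Proposition \ref{flag} shows that (ii) implies (i). If (i) holds, then by Theorem \ref{MainThm}, $X$ becomes a Fano variety with nef tangent bundle over a finite extension of $K$. By the Campana--Peternell conjecture and the Lefschetz principle, it is isomorphic to some $G/P$ over $\ol K$. This isomorphism is defined over a finite extension of $K$.
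\end{proof}

\appendix
\section{An identity of Euler characteristics}
The following is the Adams--Riemann--Roch formula for the second Adams operation. Deriving it from the involution on $X\times X$ is an idea of Nori \cite{Nori}. We give a proof which does not require $X$ to be algebraic.

\begin{prop}
\label{Adams}
Let $X$ be a smooth proper rigid analytic $K$-variety of pure dimension $d\geq1$, and let $F$ be a vector bundle on $X$. For $j\geq0$, put
\begin{equation*}
b_j=\chi(X,\Sym^2F\otimes\Sym^j\Omega_X^1)-\chi(X,\wedge^2F\otimes\Sym^j\Omega_X^1).
\end{equation*}
Then $\sum_j(-t)^jb_j$ converges for real $|t|<1$, and tends to $\chi(X,F)$ as $t\to1$.
\end{prop}
\begin{proof}
Let $\sigma$ be the involution of $X\times X$ which exchanges the factors, and let $\I$ be the ideal of the diagonal. Set
\begin{equation*}
\tau_j=\sum_i(-1)^i\,\mathrm{tr}\left(\sigma\mid\mathrm H^i(X\times X,\I^j\cdot(F\boxtimes F))\right).
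\end{equation*}
By the K\"unneth formula and the sign rule, $\tau_0=\chi(X,F)$. As $\sigma$ acts by $(-1)^j$ on $\I^j/\I^{j+1}=\Sym^j\Omega^1_X$, we have
\begin{equation}
\label{difference}
\tau_j-\tau_{j+1}=(-1)^jb_j.
\end{equation}

We claim that $(-1)^j\tau_j$ is a polynomial in $j$. Let $\beta:W\to X\times X$ be the blow-up of the diagonal, with exceptional divisor $E$. Then $\mathrm R\beta_*\O_W(-jE)=\I^j$ for $j\geq0$, and $\sigma$ lifts to an involution of $W$ with fixed locus $E$.

The quotient $\rho:W\to H=W/\sigma$ exists as a proper rigid analytic variety. Indeed, the Berkovich space of $W$ is compact, Hausdorff and without boundary, so every point $w$ has arbitrarily small affinoid neighbourhoods $U$. Taking $U\cap\sigma U$ if $w$ is fixed, and $U\sqcup\sigma U$ otherwise, we obtain $\sigma$-stable ones. Thus $W$ has two finite coverings by $\sigma$-stable affinoids $U'_i\Subset U_i$, and their quotients glue to give $H$.

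Write $\rho_*\O_W=\O_H\oplus L$, where $L$ is the anti-invariant part. It generates the ideal of the fixed locus, which is a Cartier divisor. Hence $L$ is a line bundle and $\rho^*L\cong\O_W(-E)$. If $G_+$ and $G_-$ denote the two eigensheaves of $\sigma$ in $\rho_*\beta^*(F\boxtimes F)$, the projection formula gives
\begin{equation*}
(-1)^j\tau_j=\chi(H,G_+\otimes L^{\otimes j})-\chi(H,G_-\otimes L^{\otimes j}).
\end{equation*}
By \cite{BL}, there is a formal model of $H$ on which $L$ extends to a line bundle and the $G_\pm$ extend to $\pi$-torsionfree coherent sheaves. By \eqref{chi} and Snapper's theorem on the special fibre, the right hand side is a polynomial in $j$. This proves the claim.

It follows that $\sum_{j\geq1}\tau_jt^j$ converges for $|t|<1$ to a rational function which is regular at $t=1$. By \eqref{difference},
\begin{equation*}
\sum_{j\geq0}(-t)^jb_j=\tau_0+(1-t^{-1})\sum_{j\geq1}\tau_jt^j,
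\end{equation*}
which tends to $\tau_0=\chi(X,F)$ as $t\to1$.
\end{proof}

\end{document}
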